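\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
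\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{center}
{\Large\bf Lie conformal algebra cohomology\\ and the twisted variational complex}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
De Sole and Kac identified the variational complex with the cohomology complex of an abelian Lie conformal algebra acting by partial derivatives. We extend their theorem to all non-degenerate actions and all non-degenerate Poisson structures. Possibly after enlarging the algebra of functions, the complex is the variational complex twisted by a Lax operator with values in a finite-dimensional Lie algebra, and its cohomology is computed by this Lie algebra. We deduce the variational Poisson cohomology of all classical $\mathcal W$-algebras and a normal form for non-degenerate Hamiltonian operators.
\end{abstract}

\section*{Introduction.}

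Local Poisson brackets and infinitesimal gauge symmetries both give actions of Lie conformal algebras on functions of jets. The cohomology of such an action controls its invariants and its deformations.

Recall \cite{DK1} that an \emph{algebra of differentiable functions} is a unital commutative differential algebra $(\V,\partial)$ with commuting derivations $\partial/\partial u_i^{(n)}$, $1\le i\le\ell$, $n\in\mathbb Z_+$, almost all of which kill any given element, such that $[\partial/\partial u_i^{(n)},\partial]=\partial/\partial u_i^{(n-1)}$ (zero for $n=0$). Their common kernel is the algebra $\C$ of \emph{quasiconstants}. The first example is $R_\ell=\F[u_i^{(n)}]$. The de Rham complex $\tO^\bullet$ is the exterior algebra over $\V$ on the symbols $\delta u_i^{(n)}$, and $\Omega^\bullet=\tO^\bullet/\partial\tO^\bullet$ is the \emph{variational complex}. The Lie algebra $\g$ of vector fields acts on $\tO^\bullet$ by contractions and Lie derivatives, and the subalgebra $\g^\partial$ of evolutionary vector fields acts on $\Omega^\bullet$.

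Let $A=\bigoplus_{j=1}^r\F[\partial]a_j$ be a Lie conformal algebra acting on $\V$ by
\begin{equation}\label{action}
{a_j}_\lambda f=\sum_{i,n}\frac{\partial f}{\partial u_i^{(n)}}(\lambda+\partial)^nK_{ij}(\lambda).
\end{equation}
We call the matrix differential operator $K=K(\partial)$ the \emph{anchor}. The action gives the basic complex $\tG^\bullet(A,\V)$ of \cite{BKV} and the complex $C^\bullet(A,\V)$ of poly $\lambda$-brackets of \cite{DK1}. The main theorem of De Sole and Kac \cite[Theorem 0.1]{DK1} treats abelian $A$ and $K=1$. It says that $C^\bullet(A,\V)$ and $\Omega^\bullet$ are then isomorphic $\g^\partial$-complexes.

That isomorphism was extended to calculus structures in \cite{DHK}. A Hamiltonian operator $K$ gives a complex of the same shape, the variational Poisson complex, which is related to Lie algebroids in \cite{Bo} and to Lie conformal algebroids in \cite{DLV}. The cohomology has been computed for several classes of anchors: brackets of hydrodynamic type \cite{G}, quasiconstant operators with invertible leading coefficient \cite{DK2}, free, affine and Virasoro algebras \cite{BDK2}, and symplectic structures of order zero \cite{Bo,BN}. For conformal Poisson vertex algebras freely generated by finitely many elements of positive weight, \cite{BDK2} proves that each cohomology space is finite-dimensional.

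Our purpose is to find what replaces $\Omega^\bullet$ for a general non-degenerate anchor. A \emph{Lax datum} $(\h,T,Q)$ consists of a Lie algebra $\h$ over $\C$, free of finite rank, a derivation $T$ of $\h$ such that $T(ch)=(\partial c)h+cTh$ for $c\in\C$, and an element $Q\in\h\otimes_\C\V$. We extend $T$ to tensor products by $T(h\otimes m)=Th\otimes m+h\otimes\partial m$, and we put
\[
\nabla=T+\ad Q.
\]
Let $C^\bullet(\h)=\Lambda^\bullet_\C\h^*$ be the Chevalley--Eilenberg complex, and let $\xi\in\h\otimes_\C\h^*$ be the canonical element. Extend $\partial$ from $\tO^\bullet$ to a derivation of the complex $\tO^\bullet\otimes_\C C^\bullet(\h)$ by the rule $\nabla\xi=\delta Q$. The quotient by the image of $\partial$ is the \emph{twisted variational complex} $\Omega^\bullet_\nabla$. It is acted on by the Lie algebra of zero curvature pairs
\[
\g^\partial_\nabla=\{(X,\phi)\in\g^\partial\ltimes(\h\otimes_\C\V)\mid X(Q)=\nabla\phi\}.
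\]

We say that $K$ is \emph{regular of degree} $d$ if right multiplication by $K$ on row vectors over $\V[\partial]$ is injective, with cokernel free of rank $d<\infty$ over $\V$. We say that $\V$ is \emph{completely normal} if it is closed under integration and under solving linear differential equations in each variable (Section \ref{s:normal}). Examples are the algebra of smooth functions, and $R_\ell$ graded by positive weights. In the graded case the action is required to be homogeneous.

\begin{theorem}\label{main}
Let $A$ act on $\V$ with an anchor which is regular of degree $d$. Assume that $\V$ is completely normal, or that $d=0$. Then there is a Lax datum, with $\h$ of rank $d$, such that:
\begin{enumerate}
\item[(a)] $\tG^\bullet(A,\V)\simeq\tO^\bullet\otimes_\C C^\bullet(\h)$, and this induces an isomorphism of $\g^\partial_\nabla$-complexes $C^\bullet(A,\V)\simeq\Omega^\bullet_\nabla$;
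\item[(b)] if $\V$ is normal and $\C=\F$, then $H^k(A,\V)\simeq H^{k+1}(\F T\ltimes\h,\F)$ for all $k\ge0$.
\end{enumerate}
The same holds for the variational Poisson complex of a regular Hamiltonian operator.
\end{theorem}

For $K=1$ we have $d=0$, and (a) is the theorem of \cite{DK1}. If $\V$ is any domain and $K$ has non-zero Dieudonn\'e determinant, both hypotheses hold after an extension of $\V$, with $d=\deg\det K$ (Corollary \ref{all}). Without an extension, neither hypothesis can be dropped (Examples \ref{ex1} and \ref{ex2}). Anchors which are not square, or are degenerate, are treated only in the graded case (Proposition \ref{slice}). There, (b) extends to all transitive actions, while for the other actions we obtain only a reduction to a transversal complex.

As a first consequence, for the classical $\mathcal W$-algebra of any simple Lie algebra $\fl$ and any nilpotent element $f$ we find
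\[
H^k_{\rm PV}(\mathcal W(\fl,f))\simeq H^k(\fl,\F)\oplus H^{k+1}(\fl,\F)
\]
(Theorem \ref{W}). The affine and Virasoro cases are in \cite{BDK2}. We also remove the condition on the leading coefficient from the dimension formula of \cite{DK2}, and we treat homogeneous brackets of every order.

As a second consequence, under the hypotheses of Theorem \ref{main} with $\V$ normal, the inverse of a Hamiltonian operator has the form
\[
K^{-1}=D_Q^*\circ b\circ\nabla^{-1}\circ D_Q+D_F-D_F^*,
\]
where $D_Q,D_F$ are Frechet derivatives and $b$ is a non-degenerate invariant symmetric form on $\h$ (Theorem \ref{nf}). For $d=0$ this is the description of symplectic operators in \cite{DK1}. For abelian $\h$ it is a weakly non-local expression of the type studied in \cite{MN}. It follows that a Poisson vertex algebra freely generated by finitely many even elements of weights $>\frac12$, with non-degenerate central term, is determined by $(\h,b,T)$ (Corollary \ref{rec}). In this setting $\h$ plays the role of the vacuum preserving algebra of Bowcock and Watts \cite{BW,FOT}, who raised the uniqueness question for quantum $W$-algebras.

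The guiding idea is the local triviality of transitive Lie algebroids \cite{M}. The induction on variables follows \cite{BDK1,DK2}, the passage from basic to reduced complexes follows \cite{BKV}, and Section \ref{s:rank} uses an Euler-like vector field as in \cite{BLM}.

Throughout, $\F$ is a field of characteristic zero. Statements of \cite{DK1} are numbered as in its arXiv version.

\section{Complexes with an anchor.}

\subsection{Definition and examples.}
Let $\B^\bullet$ be the exterior algebra over $\V$ on odd generators $\theta_j^{(n)}$, $1\le j\le r$, $n\in\mathbb Z_+$, with $\partial\theta_j^{(n)}=\theta_j^{(n+1)}$. Thus $\B^1$ is a free left $\V[\partial]$-module with basis $\theta_j=\theta_j^{(0)}$. Given an $\ell\times r$ matrix $K$ over $\V[\partial]$, put $\kappa_i=\sum_jK_{ij}(\partial)\theta_j$.

\begin{definition}
A \emph{complex with anchor} $K$ is the algebra $\B^\bullet$ with an odd derivation $\delta$ of degree $1$ such that
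\[
\delta^2=0,\quad[\delta,\partial]=0,\quad\delta\kappa_i=0,\quad
\delta f=\sum_{i,n}\frac{\partial f}{\partial u_i^{(n)}}\,\partial^n\kappa_i\quad(f\in\V).
\]
Its \emph{reduced complex} is $\B^\bullet/\partial\B^\bullet$. The quotient map is denoted by $\tint$.
\end{definition}

We write $\delta u_i^{(n)}$ for $\partial^n\kappa_i$. This defines a morphism of differential graded algebras $\tO^\bullet\to\B^\bullet$ which commutes with $\partial$.

\begin{example}\label{lca}
Let $A$ act by \eqref{action}, and let $\theta_j^{(n)}$ be the $1$-cochain $a_k\mapsto\delta_{jk}\lambda^n$. A basic $k$-cochain is a skew-symmetric array of polynomials in $\lambda_1,\dots,\lambda_k$ with coefficients in $\V$. Hence $\tG^\bullet(A,\V)=\B^\bullet$, as in the proof of \cite[Theorem 4.6]{DK1}. The differential is an odd derivation, and the reduced complex is $C^\bullet(A,\V)$ \cite[Proposition 1.6, Theorem 1.5]{DK1}. We include the condition $\delta\kappa_i=0$ in the notion of an action with anchor $K$. It is automatic if $\V\supset R_\ell$, and also if $A$ is abelian and $K=1$.
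\end{example}

\begin{example}\label{pva}
Let $\V\supset R_\ell$, let $K_{ij}(\lambda)=\{{u_j}_\lambda u_i\}$ be a Hamiltonian operator, and let $P=\frac12\tint\sum_i\theta_i\kappa_i$. Define $\delta$ by the formula above on $\V$, by $\delta\theta_i=\delta P/\delta u_i$, and by $[\delta,\partial]=0$. Then $\delta^2=0$ and $\delta P=0$, and the reduced complex is the variational Poisson complex \cite{G,LZ,DK2}. We denote its cohomology by $H^\bullet_{\rm PV}(\V)$.
\end{example}

\begin{example}\label{qc}
If $K$ has coefficients in $\C$, we may take $\delta\theta_j=0$. The reduced complex is the generalized variational complex of \cite{DK2}.
\end{example}

\begin{lemma}\label{inj}
Let $M$ be a $\V[\partial]$-module, and let $N$ be a free $\V[\partial]$-module with basis $n_1,\dots,n_r$. Then $\partial$ is injective on $M\otimes_\V\Lambda^k_\V N$ for $k\ge1$. Every element of $M\otimes_\V N$ is congruent, modulo the image of $\partial$, to a unique sum $\sum_jm_j\otimes n_j$.
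\end{lemma}
\begin{proof}
We have $M\otimes_\V N=\bigoplus_jM[\lambda]$, where $\partial$ acts as $\partial+\lambda$. Both claims for $k=1$ follow by looking at the top degree in $\lambda$. For $k>1$, embed $\Lambda^kN$ in $N^{\otimes(k-1)}\otimes N$.
\end{proof}

\subsection{Contractions and Lie derivatives.}\label{s:contr}
Each $X\in\mathfrak a:=\Hom_\V(\B^1,\V)$ extends to a $\V$-linear odd derivation $\iota_X$ of $\B^\bullet$. Put $L_X=[\delta,\iota_X]$. The formula $\iota_{[X,Y]}=[L_X,\iota_Y]$ makes $\mathfrak a$ a Lie algebra and $\B^\bullet$ an $\mathfrak a$-complex. The subalgebra $\mathfrak a^\partial=\{X\mid[\iota_X,\partial]=0\}$ acts on the reduced complex. In Example \ref{lca} these are the structures given by $1$-chains in \cite[Propositions 3.8 and 3.25, Theorem 3.24]{DK1}. They are defined in terms of the product, $\delta$ and $\partial$, so any isomorphism preserving these three preserves them as well.

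\subsection{Completely normal algebras.}\label{s:normal}
Order the variables $y=u_i^{(n)}$ lexicographically in $(n,i)$. Let $\V_y$ be the subalgebra killed by all $\partial/\partial z$ with $z>y$. The algebra $\V$ is \emph{normal} if $\partial/\partial y$ maps $\V_y$ onto itself for every $y$.

We treat two cases at once. In the \emph{graded case}, $\V$ is graded by rational weights, $\partial$ has weight $1$, and $\partial/\partial y$ has weight $-\wt y$, where $\wt u_i^{(n)}=\Delta_i+n$. We then require that the $\theta_j$ can be given weights for which $\delta$ has weight $0$, and we take all bases homogeneous. In the \emph{ungraded case}, all conditions on weights are omitted.

\begin{definition}
A normal algebra $\V$ is \emph{completely normal} if the following holds. For each $y$, each $w_1,\dots,w_m\in\mathbb Q$, and each $m\times m$ matrix $X$ over $\V_y$ with $X_{ac}$ of weight $w_a-w_c-\wt y$, there is $g\in GL_m(\V_y)$ with $g_{ac}$ of weight $w_a-w_c$ such that $\partial g/\partial y+gX=0$.
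\end{definition}

\begin{lemma}\label{cn}
The following algebras are completely normal:
\begin{enumerate}
\item[(a)] $R_\ell$, graded with all $\Delta_i>0$;
\item[(b)] $\mathcal O[u_i^{(n)}\mid n\ge1]$, graded with all $\Delta_i=0$, where $\mathcal O$ is $\F[[u_1,\dots,u_\ell]]$ or the algebra of smooth functions on an open box in $\mathbb R^\ell$;
\item[(c)] the ungraded algebra of smooth functions of finitely many $u_i^{(n)}\in\mathbb R$;
\item[(d)] the ungraded algebra $\widehat{\mathcal F}=\bigcup_N\mathcal F[[t_i^{(n)}\mid n\le N]]$, where $\mathcal F$ is a differential field, $\partial t_i^{(n)}=t_i^{(n+1)}$, and $\partial/\partial u_i^{(n)}=\partial/\partial t_i^{(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normality is clear. Take $g=\sum_kg_k$, where $g_0=1$ and $g_{k+1}=-\int_0^yg_kX\,dy$. If $\wt y>0$ in (a) or (b), then $g_k$ and $(g-1)^k$ are divisible by $y^k$, and their entries have the fixed weights $w_a-w_c$. So they vanish for large $k$, and $g$ is invertible. In all other cases $g$ is the usual fundamental solution of a formal or smooth linear system with parameters. In (b) with $\wt y=0$, both $X$ and $g$ are block diagonal with respect to the $w_a$.
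\end{proof}

\begin{lemma}[\cite{BDK1}]\label{poinc}
If $\V$ is normal, the inclusion $\C\to\tO^\bullet$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $\omega$ be a closed form of positive degree involving only variables $\le y$. By normality, $\omega=\delta y\,\frac{\partial\alpha}{\partial y}+\beta$, where $\alpha,\beta$ involve only variables $\le y$ and do not contain $\delta y$. The closed form $\omega-\delta\alpha$ does not contain $\delta y$, so its coefficients do not depend on $y$. Now use descending induction on $y$.
\end{proof}

\subsection{Regular anchors.}
A \emph{frame} is a finite family $\xi_1,\dots,\xi_d\in\B^1$ which, together with all $\delta u_i^{(n)}$, is a $\V$-basis of $\B^1$. So $K$ is regular of degree $d$ exactly when there is a frame with $d$ elements. In that case $\tO^\bullet\subset\B^\bullet=\tO^\bullet\otimes\Lambda[\xi_1,\dots,\xi_d]$.

A square matrix over $\mathcal K[\partial]$, where $\mathcal K$ is a differential field, can be made triangular by elementary row operations. It is \emph{non-degenerate} if the resulting diagonal entries are non-zero. The sum of their orders is the degree $\deg\det K$ of its Dieudonn\'e determinant. For $\V=R_\ell$, let $\mathfrak m$ be the ideal generated by all the variables, and let $K_0$ be $K$ modulo $\mathfrak m$.

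\begin{lemma}\label{reg}
Let $r=\ell$. In each of the following cases there is a frame consisting of $d$ of the elements $\theta_j^{(n)}$:
\begin{enumerate}
\item[(a)] $K$ has order $N$ and invertible leading coefficient, and $d=N\ell$;
\item[(b)] $K$ is non-degenerate over a differential subfield of $\V$, and $d=\deg\det K$;
\item[(c)] $\V=R_\ell$ is graded with all $\Delta_i>0$, $\det K_0\ne0$, and $d=\deg\det K_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), take the $\theta_j^{(n)}$ with $n<N$. In (b), row operations do not affect the claim, so we may assume $K$ triangular with diagonal entries of orders $d_j$. Take the $\theta_j^{(n)}$ with $n<d_j$. In (c), apply (b) to $K_0$ to get a homogeneous basis of $\B^1/\mathfrak m\B^1$. It lifts to a basis of $\B^1$ by the graded Nakayama lemma, since the weights of $\B^1$ are bounded below.
\end{proof}

\section{Structure and cohomology of a complex with a regular anchor.}

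\subsection{Flat frames.}
A frame is \emph{flat} if all $\delta\xi_a$ lie in $\C\otimes\Lambda[\xi_1,\dots,\xi_d]$. Since $\delta^2=0$ and $\delta\C=0$, this subalgebra is then $C^\bullet(\h)$ for a Lie algebra $\h=\bigoplus_a\C e_a$. With $\xi=\sum_ae_a\otimes\xi_a$, we have
\begin{equation}\label{mc}
\delta\xi=-\tfrac12[\xi,\xi],\qquad\B^\bullet=\tO^\bullet\otimes_\C C^\bullet(\h).
\end{equation}

\begin{proposition}\label{flat}
If $\V$ is completely normal and $K$ is regular, there is a flat frame.
\end{proposition}
\begin{proof}
Take any frame. For some variable $y$, all $\delta\xi_a$ lie in the subalgebra $\B_y$ generated by $\V_y$, the $\xi_a$, and the $\delta z$ with $z\le y$. This subalgebra is a subcomplex. We shall change the frame inside $\B_y$ so that $\delta\xi_a$ involves neither $y$ nor $\delta y$. Only finitely many variables precede $y$, so this proves the proposition by descending induction.

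Let $\iota$ be the contraction which sends $\delta y$ to $1$ and kills the $\xi_a$ and all other $\delta z$. Put $L=[\delta,\iota]$. Then $L$ commutes with $\delta$, acts on $\V$ as $\partial/\partial y$, and kills every $\delta z$. Since $L\xi_a=\iota\delta\xi_a$ and $\iota^2=0$, we have, in vector notation,
\[
L\xi=X\xi+\sum_{z<y}p_z\,\delta z,
\]
where $X$ and the $p_z$ have entries in $\V_y$. Choose $g\in GL_d(\V_y)$ and $q_z\in\V_y^d$, homogeneous in the graded case, such that
\[
\frac{\partial g}{\partial y}+gX=0,\qquad\frac{\partial q_z}{\partial y}+gp_z=0.
\]
The frame $\xi'=g\xi+\sum_{z<y}q_z\delta z$ defines the same $\B_y$, and $\iota\xi'=L\xi'=0$. Therefore $\iota\delta\xi'=0$ and $L\delta\xi'=0$. Expand $\delta\xi'\in\B_y$ in monomials in the $\xi'_a$ and $\delta z$. The first equation says that $\delta y$ does not occur. The second says that the coefficients do not depend on $y$.
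\end{proof}

\subsection{The Lax operator.}
Put $\h_\V=\h\otimes_\C\V$.

\begin{proposition}\label{lax}
Let $\V$ be normal and let $\xi$ be a flat frame. Then there is a Lax datum $(\h,T,Q)$ such that
\begin{equation}\label{laxeq}
\nabla\xi=\delta Q.
\end{equation}
Moreover, $\mathfrak a=\g\ltimes\h_\V$ and $\mathfrak a^\partial=\g^\partial_\nabla$.
\end{proposition}
\begin{proof}
Let $\partial$ act on $\h\otimes_\C\B^\bullet$ componentwise in the basis $e_a$. By the definition of a frame, $\partial\xi+B\xi=\omega$, where $B$ is a matrix over $\V$ and $\omega\in\h\otimes_\C\tO^1$. Put $\nabla=\partial+B$, and consider the skew-symmetric $\V$-bilinear map
\[
\Phi(h,h')=\nabla[h,h']-[\nabla h,h']-[h,\nabla h'],\qquad h,h'\in\h_\V.
\]
Applying $\delta$ to $\omega=\nabla\xi$ and using \eqref{mc}, we get
\[
\delta\omega=(\delta B)\xi-[\omega,\xi]-\tfrac12\Phi(\xi,\xi).
\]
The components of degrees $0,1,2$ in $\xi$ give $\delta\omega=0$, $\delta B=\ad\omega$ and $\Phi=0$. By Lemma \ref{poinc}, $\omega=\delta Q$ for some $Q\in\h_\V$. Then $T_0=B-\ad Q$ has entries in $\C$, so $T=\partial+T_0$ preserves $\h$. It is a derivation, because $\nabla$ and $\ad Q$ are derivations.

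An element of $\mathfrak a$ is a pair $(X,\phi)$, where $X\in\g$ is its restriction to $\tO^1$ and $\phi\in\h_\V$ is its value on $\xi$. By \eqref{mc}, $L_{(X,\phi)}\xi=\delta\phi-[\phi,\xi]$. This gives the bracket of the semidirect product. The contraction by $(X,\phi)$ commutes with $\partial$ on $\tO^\bullet$ if and only if $X\in\g^\partial$. By \eqref{laxeq}, it commutes with $\partial$ on $\xi$ if and only if $X(Q)=\nabla\phi$.
\end{proof}

In the graded case with $\C=\F$, put $e_a\in\h_j$ if $\xi_a$ has weight $j$. Then $\h$ is a graded Lie algebra, $T$ has degree $-1$, and we may take the $\h_j$-component of $Q$ to have weight $j+1$.

\subsection{The cohomology.}
For an endomorphism $S$ of a complex $M^\bullet$, let $\Cone(S)$ be the complex with $M^{k+1}\oplus M^k$ in degree $k$ and differential $(\alpha,\beta)\mapsto(-\delta\alpha,S\alpha+\delta\beta)$.

\begin{lemma}\label{cone}
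For any complex with an anchor, $H^k(\B^\bullet/\partial\B^\bullet)\simeq H^k(\Cone(\partial))$ for $k\ge0$.
\end{lemma}
\begin{proof}
The map $(\alpha,\beta)\mapsto\tint\beta$ is a surjection of complexes. Its kernel is the cone of the surjection $\partial:\B^\bullet\to\partial\B^\bullet$. By Lemma \ref{inj}, $\Ker\partial\subset\B^0$, so this kernel has cohomology only in degree $-1$.
\end{proof}

We call a differential field \emph{linearly closed} if every matrix equation $\partial g=Xg$ has an invertible solution in it. Then $\partial$ is surjective on it. Every differential field has a linearly closed extension, for instance its differential closure.

\begin{theorem}\label{coh}
Let $\V$ be normal, and let a flat frame and a Lax datum satisfy \eqref{laxeq}. Put $H^k=H^k(\B^\bullet/\partial\B^\bullet)$. For $k\ge0$ there is an exact sequence
\[
0\to\Coker\big(T|_{H^k(\h,\C)}\big)\to H^k\to\Ker\big(T|_{H^{k+1}(\h,\C)}\big)\to0.
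\]
If $\C=\F$, then $H^k\simeq H^{k+1}(\F T\ltimes\h,\F)$. If $\C$ is a linearly closed field with constants $\C_0$, then $\h^T=\Ker T$ is a Lie algebra of dimension $d$ over $\C_0$, and $H^k\simeq H^{k+1}(\h^T,\C_0)$.
\end{theorem}
\begin{proof}
Let $\iota_Q$ be the contraction by $(0,Q)\in\mathfrak a$, and put $\partial_0=\partial-[\delta,\iota_Q]$. The derivation $[\delta,\iota_Q]$ vanishes on $\tO^\bullet$ and sends $\xi$ to $\delta Q-[Q,\xi]=\partial\xi+T_0\xi$. Hence $\partial_0=\partial$ on $\tO^\bullet$, and $\partial_0\xi=-T_0\xi$. So $\partial_0$ preserves $C^\bullet(\h)$, and acts there by the natural action of $T$.

Since $\partial$ and $\partial_0$ are homotopic, their cones are isomorphic. The inclusion $C^\bullet(\h)\subset\tO^\bullet\otimes_\C C^\bullet(\h)$ is a quasi-isomorphism by Lemma \ref{poinc}, because $C^\bullet(\h)$ is a bounded complex of free $\C$-modules. By Lemma \ref{cone}, $H^k$ is therefore the $k$-th cohomology of the cone of $T$ on $C^\bullet(\h)$. This gives the exact sequence.

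If $\C=\F$, this cone is the Chevalley--Eilenberg complex of $\F T\ltimes\h$, shifted by one. If $\C$ is linearly closed, then $\h=\C\otimes_{\C_0}\h^T$. Hence $T$ is surjective on $C^\bullet(\h)$, with kernel $C^\bullet(\h^T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d=0$, then $\tO^\bullet\to\B^\bullet$ is an isomorphism for any $\V$, and we take $\h=0$. Otherwise apply Propositions \ref{flat} and \ref{lax}. In view of Examples \ref{lca}, \ref{pva} and Section \ref{s:contr}, this gives (a). Part (b) is contained in Theorem \ref{coh}.
\end{proof}

\subsection{Arbitrary non-degenerate anchors.}
A complex with an anchor extends to any larger algebra of differentiable functions, by keeping $K$ and the elements $\delta\theta_j$. In Examples \ref{lca} and \ref{pva}, the result is the complex of the same Lie conformal algebra, or of the same Hamiltonian operator, over the larger algebra.

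\begin{corollary}\label{all}
Let $\V$ be a domain. There is a completely normal extension $\widehat\V\supset\V$, whose quasiconstants form a linearly closed field, over which every non-degenerate anchor $K$ with coefficients in $\V$ is regular of degree $d=\deg\det K$. Over $\widehat\V$, the reduced complex is therefore a twisted variational complex. Its $k$-th cohomology is the $(k+1)$-st cohomology of a $d$-dimensional Lie algebra.
\end{corollary}
\begin{proof}
Let $\mathcal K$ be the field of fractions of $\V$, let $\mathcal F$ be a linearly closed extension of $\mathcal K$, and put $\widehat\V=\widehat{\mathcal F}$. The derivation $S=\sum t_i^{(n)}\partial/\partial u_i^{(n)}$, with the partial derivatives acting on coefficients in $\mathcal K$, commutes with $\partial$. Hence the Taylor expansion $f\mapsto e^Sf$ embeds $\mathcal K$ in $\widehat{\mathcal F}$ as an algebra of differentiable functions. Now apply Lemmas \ref{cn}(d) and \ref{reg}(b), Propositions \ref{flat} and \ref{lax}, and Theorem \ref{coh}.
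\end{proof}

The next two examples show that an extension is needed in general.

\begin{example}\label{ex1}
Let the centerless Virasoro algebra act on $R_1$, graded with $\Delta=2$, by $L_\lambda u=(\partial+2\lambda)u$. Here $R_1$ is completely normal and $\deg\det K=1$, but $K=u'+2u\partial$ is not regular. The trivial module $\F$ is a direct summand of $R_1$, so $H^2\ne0$ by \cite[Example 2.3]{DK1}. A Lie algebra of dimension $2$ has no third cohomology, so Theorem \ref{main}(b) fails.
\end{example}

\begin{example}\label{ex2}
Let $\V=R_1$, ungraded, and let $0\ne f\in\F[u]$. The formulas
\[
\delta u=\theta'+fu'\theta,\qquad\delta\theta=f\theta\theta'=-f\,\delta u\,\theta
\]
define a complex whose anchor is regular of degree $1$. For $f=1$ it comes from the Virasoro action $L_\lambda u=u'+\lambda$. As a complex, $\B^\bullet=\tO^\bullet\oplus\tO^\bullet\theta$. The second summand is quasi-isomorphic to $\frac d{du}-f:\F[u]\to\F[u]$, placed in degrees $1$ and $2$. So $H^1(\B^\bullet)=0$, and there is no flat frame, although $\V$ is normal. Moreover, $\dim H^2(\B^\bullet)=\deg f$, and $\partial$ acts by zero on this space, since $\partial(g\,\delta u\,\theta)=\delta(gu'\theta)$ for $g\in\F[u]$. By Lemma \ref{cone}, the second reduced cohomology has dimension $\deg f$, which is not bounded in terms of $d$.
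\end{example}

\subsection{Anchors of arbitrary size and rank.}\label{s:rank}
In the graded polynomial case we can drop all assumptions on $K$.

\begin{proposition}\label{slice}
Let $\V=R_\ell$ be graded with all $\Delta_i>0$, and let $r$ be arbitrary. Suppose that the first $m$ rows of $K_0$ are linearly independent over $\F[\partial]$. Let $J\subset\B^\bullet$ be the ideal generated by all $u_i^{(n)}$ and $\delta u_i^{(n)}$ with $i\le m$. Then $\B^\bullet\simeq\tO^\bullet(R_m)\otimes(\B^\bullet/J)$ as differential graded algebras, and the reduced cohomology is that of the cone of $\partial$ on $\B^\bullet/J$, in degrees $k\ge0$.

If $m=\ell$, then $\B^\bullet/J$ is the continuous cochain complex of a linearly compact Lie algebra
\[
\h=\{\phi\in\F[[x]]^r\mid K_0(d/dx)\phi=0\},
\]
and $H^k(\B^\bullet/\partial\B^\bullet)\simeq H^{k+1}_{\rm cont}(\F T\ltimes\h,\F)$, where $T=-d/dx$.
\end{proposition}
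\begin{proof}
Let $y$ run over the $u_i^{(n)}$ with $i\le m$. As in Lemma \ref{reg}(c), the $\delta y$ can be completed to a homogeneous basis of $\B^1$. Let $\iota$ be the contraction which sends each $\delta y$ to $y$ and kills the other basis elements. Put $L=[\delta,\iota]$. Then $Ly=y$, $L\delta y=\delta y$ and $L\B^\bullet\subset J$. Hence $L$ acts on $J^p/J^{p+1}$ as multiplication by $p$.

In a fixed degree and weight, $J^p$ vanishes for large $p$. So $L$ is diagonalizable, and the subalgebra and subcomplex $Z=\Ker L$ maps isomorphically onto $\B^\bullet/J$. The product map $\tO^\bullet(R_m)\otimes Z\to\B^\bullet$ is bijective, since it is bijective on the associated graded spaces. On $J$ the operator $L$ is invertible and homotopic to zero, so $J$ is acyclic. As $\partial J\subset J$, Lemma \ref{cone} gives the claim on cohomology.

If $m=\ell$, then $\B^\bullet/J$ is the exterior algebra on $E_0=\F[\partial]^r/\F[\partial]^\ell K_0$. The pairing $\langle\phi,\theta_j^{(n)}\rangle=\phi_j^{(n)}(0)$ identifies $E_0^*$ with $\h$, and $\delta$ is dual to a Lie bracket on it. We conclude as in Theorem \ref{coh}.
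\end{proof}

If $r=m=\ell$, we may normalize the Lax datum by $Q(0)=0$, absorbing $\ad Q(0)$ into $T$. Reduction modulo $J$ then identifies its pair $(\h,T)$ with that of Proposition \ref{slice}. So in this case $\h$ and $T$ are computed at the origin.

\section{Computation of variational Poisson cohomology.}

\subsection{Quasiconstant and homogeneous operators.}

\begin{corollary}
\begin{enumerate}
\item[(a)] Let $\V$ be normal, with $\C$ a linearly closed field. For any non-degenerate quasiconstant $K$, the $k$-th cohomology of the generalized variational complex has dimension $\binom{\deg\det K}{k+1}$ over $\C_0$.
\item[(b)] Let $\V$ be as in Lemma \ref{cn}(b). Let $K$ be a Hamiltonian operator, homogeneous of weight and order $N\ge1$, with invertible leading coefficient. Then $H^k_{\rm PV}(\V)\simeq H^{k+1}(\mathfrak n,\F)$ for a nilpotent Lie algebra $\mathfrak n$ of dimension $N\ell+1$, graded in degrees $-N,\dots,-1$.
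\end{enumerate}
\end{corollary}
\begin{proof}
In (a), the frame of Lemma \ref{reg}(b) is flat with abelian $\h$. Apply Proposition \ref{lax} and Theorem \ref{coh}. In (b), give $\theta_j$ the weight $-N$. The frame of Lemma \ref{reg}(a) has weights $-N,\dots,-1$, and the construction in Proposition \ref{flat} preserves these weights. Take $\mathfrak n=\F T\ltimes\h$.
\end{proof}

Part (a) was proved in \cite{DK2} when the leading coefficient is invertible. For $N=1$ the algebra $\mathfrak n$ in (b) is abelian, in agreement with \cite{G}. First steps towards the case of general $N$ were taken in \cite{CC}.

\subsection{Classical $\mathcal W$-algebras.}\label{s:W}
Let $\fl$ be a simple Lie algebra with a non-degenerate invariant symmetric form $(\cdot|\cdot)$. Let $(e,2x,f)$ be an $\mathfrak{sl}_2$-triple, and let $\fl=\bigoplus\fl_j$ be the grading by $\ad x$. The affine Poisson vertex algebra has the bracket $\{a_\lambda a'\}=[a,a']+(a|a')\lambda$. We view $a\in\fl$ as the function $(a|\mathcal J)$ of a current $\mathcal J$, and we restrict all brackets to $\mathcal J\in f+\fl_{\ge-1/2}$. The algebra $\mathcal W=\mathcal W(\fl,f)$ consists of the differential polynomials $w$ in a basis $a_\alpha$ of $\fl_{\le1/2}$ such that $\{a_\lambda w\}=0$ for all $a\in\fl_{\ge1/2}$.

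Fix a homogeneous basis $s_1,\dots,s_\ell$ of $\fl^e$, and put $Q=\sum_is_iu_i$. We use the following theorem of \cite{DKV}: the substitution $\mathcal J=f+Q$ is an isomorphism of differential algebras $\mathcal W\simeq R_\ell$. Let $w_i\in\mathcal W$ correspond to $u_i$.

\begin{theorem}\label{W}
$H^k_{\rm PV}(\mathcal W)\simeq H^k(\fl,\F)\oplus H^{k+1}(\fl,\F)$ for all $k\ge0$.
\end{theorem}
\begin{proof}
Put $\nabla=\partial+\ad(f+Q)$. We construct a flat frame $\xi\in\fl\otimes\B^1$ with $\nabla\xi=\delta Q$. All functions of $\mathcal J$ below are evaluated at $f+Q$. For $w\in\mathcal W$ and $X\in\fl_{\ge-1/2}\otimes\B^1$, let
\[
w'(X)=\sum_{\alpha,n}\frac{\partial w}{\partial a_\alpha^{(n)}}\,\partial^n(a_\alpha|X),
\qquad
\eta=\sum_{\alpha,i,n}a_\alpha\otimes(-\partial)^n\Big(\frac{\partial w_i}{\partial a_\alpha^{(n)}}\theta_i\Big).
\]
Since $w_i$ restricts to $u_i$, we have $w_i'(\sum_ks_kX_k)=X_i$ and $(s_i|\eta)=\theta_i$.

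The Leibniz rules for the $\lambda$-bracket give three facts. First, the definition of $\mathcal W$ says that $w'(\nabla\nu)=0$ for $\nu\in\fl_{\ge1/2}\otimes\B^1$. Second, $\sum_i\{{w_i}_\partial a\}_\to\theta_i=(a|\nabla\eta)$ for $a\in\fl$, where the arrow means that $\partial$ acts on $\theta_i$. This vanishes for $a\in\fl_{\ge1/2}$, so $\nabla\eta\in\fl_{\ge0}\otimes\B^1$. Third, $\kappa_j=\sum_i\{{w_i}_\partial w_j\}_\to\theta_i=w_j'(\nabla\eta)$.

We have $\fl_j=\fl^e_j\oplus[f,\fl_{j+1}]$, and $\partial+\ad Q$ does not lower the degree. By induction on $j$ we can therefore write $\nabla\eta=X+\nabla\nu$, with $X\in\fl^e\otimes\B^1$ and $\nu\in\fl_{\ge1}\otimes\B^1$. Then $\kappa_j=w_j'(X)$, so $X=\delta Q$. Since $(\fl^e|\fl_{\ge1})=0$, the element $\xi=\eta-\nu$ satisfies
\begin{equation}\label{ds}
\nabla\xi=\delta Q,\qquad(s_i|\xi)=\theta_i.
\end{equation}
Applying $\delta$ gives $\nabla(\delta\xi+\frac12[\xi,\xi])=0$. By Lemma \ref{inj}, $\delta\xi=-\frac12[\xi,\xi]$.

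It remains to see that the components of $\xi$ form a frame. Let $M$ be the free $\V$-module on symbols $\tilde\kappa_i^{(n)}$ and $\tilde\xi_a$. Make it a $\V[\partial]$-module by $\partial\tilde\kappa_i^{(n)}=\tilde\kappa_i^{(n+1)}$ and $\nabla\tilde\xi=\sum_is_i\tilde\kappa_i^{(0)}$. The natural map $M\to\B^1$ sends $(s_i|\tilde\xi)$ to the free generator $\theta_i$. So it is bijective provided that the $(s_i|\tilde\xi)$ generate $M$ over $\V[\partial]$. For $v\in[e,\fl_j]$ we have $(v|\fl^e)=0$, whence
\[
([f,v]|\tilde\xi)=\partial(v|\tilde\xi)-([Q,v]|\tilde\xi).
\]
The right side involves only pairings of $\tilde\xi$ with $\fl_{\ge j+1}$. As $\fl_j=\fl_j^e\oplus[f,[e,\fl_j]]$, descending induction on $j$ produces all components of $\tilde\xi$, and then all $\tilde\kappa_i^{(n)}$.

Thus Theorem \ref{coh} applies with $\h=\fl$ and $T|_\fl=\ad f$. An inner derivation acts by zero on $H^\bullet(\fl,\F)$, and the theorem follows.
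\end{proof}

In particular, over an algebraically closed field, the spaces $H^k_{\rm PV}(\mathcal W)$ for $k=0,1,2$ have dimensions $1,0,1$. So every derivation of $\mathcal W$ is inner, and the first order deformations of its bracket form a one-dimensional space.

\section{An application to the classification of Hamiltonian operators.}

\subsection{A normal form.}
For a vector $G$ with entries in $\V$, let $D_G=\big(\sum_n\frac{\partial G_a}{\partial u_i^{(n)}}\partial^n\big)_{a,i}$ be its Frechet derivative, so that $\delta G=D_G\kappa$. We identify $Q$, $\nabla$ and bilinear forms on $\h_\V$ with their matrices in the basis $e_a$.

\begin{theorem}\label{nf}
Let $\V$ be normal, and let $K$ be a Hamiltonian operator with a flat frame $\xi$ and a Lax datum satisfying \eqref{laxeq}. Then $\h$ has a non-degenerate symmetric $\C$-bilinear form $b$, invariant under $\ad\h$ and $T$, and there is $F\in\V^\ell$ such that
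\begin{equation}\label{inv}
K^{-1}=D_Q^*\circ b\circ\nabla^{-1}\circ D_Q+S,\qquad S=D_F-D_F^*,
\end{equation}
as matrix pseudodifferential operators. This applies to every regular Hamiltonian operator over a completely normal algebra. It also applies, after the extension of Corollary \ref{all}, to every non-degenerate one over a domain.
\end{theorem}
\begin{proof}
Put $\M=\B^1$, $\N=\tO^1$ and $E=\M/\N$, and take tensor products over $\V$. Both $\M$ and $\N$ are free over $\V[\partial]$. A bar denotes the image in $E$, so that $\nabla\bar\xi=0$. We identify a multilinear form $t$ on $\h_\V$ with $t(\bar\xi,\dots,\bar\xi)\in E^{\otimes k}$. This element is killed by $\partial$ if and only if $\partial\,t(h_1,\dots,h_k)=\sum_jt(h_1,\dots,\nabla h_j,\dots,h_k)$. We then call $t$ \emph{horizontal}.

\emph{Step 1: the form $b$.}
Since $K^*=-K$, there is $\beta\in\M\otimes\M$ such that
\begin{equation}\label{green}
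\sum_i(\theta_i\otimes\kappa_i+\kappa_i\otimes\theta_i)=\partial\beta.
\end{equation}
By Lemma \ref{inj}, $\beta$ is unique, hence symmetric. Its image in $E\otimes E$ is a horizontal symmetric form $b$. Its image in $E\otimes\M$ is $b(\bar\xi,\xi)+\beta'$ with $\beta'\in E\otimes\N$. Projecting \eqref{green} to $E\otimes\M$ gives
\[
\sum_i\bar\theta_i\otimes\kappa_i=b(\bar\xi,\delta Q)+\partial\beta'.
\]
This is an identity in $E\otimes\N$, so Lemma \ref{inj} yields $\bar\theta=D_Q^*(b\bar\xi)$. Hence, for a unique matrix differential operator $S$,
\begin{equation}\label{theta}
\theta=D_Q^*(b\xi)+S\kappa.
\end{equation}
The $\V$-span of the entries of $b\bar\xi$ is $\partial$-stable, because $b$ is horizontal. It contains the generators $\bar\theta_i$ of $E$, so it equals $E$. Thus the matrix $b$ is invertible.

\emph{Step 2: the inverse of $K$.}
Write $\xi=G\theta$ for a matrix differential operator $G$. Equations \eqref{laxeq} and \eqref{theta} say that $\nabla G=D_QK$ and $1=D_Q^*bG+SK$. So $H=D_Q^*b\nabla^{-1}D_Q+S$ satisfies $HK=1$. Taking adjoints gives $K(-H^*)=1$. Therefore $H=K^{-1}$ and $H^*=-H$. Horizontality of $b$ means that $b\nabla=-\nabla^*b$, so $b\nabla^{-1}$ is skew-adjoint. Hence $S$ is skew-adjoint.

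\emph{Step 3: invariance of $b$.}
Put $\omega=\sum_i(S\kappa)_i\kappa_i\in\tO^2$. By \eqref{theta}, $2P=\tint(b(\xi,\delta Q)+\omega)$. Since $\delta P=0$, there is $\gamma\in\B^3$ with
\begin{equation}\label{gamma}
\partial\gamma=(\delta b)(\xi,\delta Q)-\tfrac12b([\xi,\xi],\delta Q)+\delta\omega.
\end{equation}
Let $\B^3_p\subset\B^3$ be spanned by the products with at least $p$ factors in $\N$. It is $\partial$-stable, and $\B^3_p/\B^3_{p+1}=\Lambda^{3-p}E\otimes\Lambda^p\N$. Write $\gamma=t(\xi,\xi,\xi)+\gamma_1$, with $t$ alternating and $\gamma_1\in\B^3_1$. The right side of \eqref{gamma} lies in $\B^3_1$. So $t$ is horizontal, and $\partial\,t(\xi,\xi,\xi)=3t(\xi,\xi,\delta Q)$.

The form $s(h,h',h'')=3t(h,h',h'')+\frac12b([h,h'],h'')$ is horizontal as well. Modulo $\B^3_2$, equation \eqref{gamma} becomes
\[
\partial\big(s(\bar\xi,\bar\xi,\xi)+\bar\gamma_1\big)=0\quad\text{in }\Lambda^2E\otimes\M,
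\]
where $\bar\gamma_1\in\Lambda^2E\otimes\N$ is the class of $\gamma_1$. By Lemma \ref{inj} the sum in parentheses is zero. Since $\xi$ is a frame, $s=0$ and $\gamma_1\in\B^3_2$. Thus $b([h,h'],h'')$ is alternating, which means that $b$ is $\ad$-invariant.

Horizontality now reads $\partial b=T_0^tb+bT_0$, with $T_0$ quasiconstant. Suppose that $u_i^{(n)}$ is the largest variable on which $b$ depends. Applying $\partial/\partial u_i^{(n+1)}$ to this equation gives $\partial b/\partial u_i^{(n)}=0$, a contradiction. So $b$ has entries in $\C$, and it is $T$-invariant.

\emph{Step 4: the operator $S$.}
As $\delta b=0$ and $s=0$, equation \eqref{gamma} reduces to $\partial\gamma_1=\delta\omega\in\tO^3=\B^3_3$. By Lemma \ref{inj}, $\partial$ is injective on $\B^3_2/\B^3_3$, so $\gamma_1\in\tO^3$. Hence $\tint\omega$ is closed in $\Omega^2$, that is, $S$ is a symplectic differential operator. Over a normal algebra every such operator equals $D_F-D_F^*$ for some $F$ \cite[Corollary 4.10]{DK1}.
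\end{proof}

\subsection{Poisson vertex algebras of positive weight.}
Let $\V=R_\ell$ be graded with all $\Delta_i>\frac12$. Consider a Poisson $\lambda$-bracket such that $K_{ij}(\partial)$ has weight $\Delta_i+\Delta_j-1$ and $\det K_0\ne0$. Give $\theta_i$ the weight $1-\Delta_i$. By Lemmas \ref{cn}(a) and \ref{reg}(c), all the above results apply. Normalizing $Q(0)=0$, we obtain a graded Lie algebra $\h$ over $\F$, with a form $b$ of degree $0$ and a skew derivation $T$ of degree $-1$. By Section \ref{s:rank} and \eqref{green}, the triple $(\h,b,T)$ does not depend on the frame.

\begin{corollary}\label{rec}
Let $s_1,\dots,s_\ell$ be a homogeneous basis of any graded complement $\mathfrak s$ to $T\h$ in $\h$. Then $\V$ has free generators $q_1,\dots,q_\ell$ in which the Hamiltonian operator is in Drinfeld--Sokolov form:
\[
(K^{-1})_{ij}=b\Big(s_i,\big(T+\ad{\textstyle\sum_k}s_kq_k\big)^{-1}s_j\Big).
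\]
Consequently, two such Poisson vertex algebras with isomorphic graded triples $(\h,b,T)$ are isomorphic. If the triple is $(\fl,(\cdot|\cdot),\ad f)$, graded by $\ad x$, then $\V\simeq\mathcal W(\fl,f)$.
\end{corollary}
\begin{proof}
We first fix the gauge as in \cite{DS}. Equations \eqref{mc} and \eqref{laxeq} say that $\xi+dx\,Q$ is a flat connection for the differential $\delta+dx\,T$, where $dx$ is an odd symbol. Let $\nu\in\h_j\otimes\V$ have coefficients of weight $j>0$. Then $\ad\nu$ is nilpotent, and these equations are preserved by the gauge transformation
\[
\xi\mapsto e^{\ad\nu}\xi-\frac{e^{\ad\nu}-1}{\ad\nu}\,\delta\nu,\qquad
Q\mapsto e^{\ad\nu}Q-\frac{e^{\ad\nu}-1}{\ad\nu}\,T\nu.
\]
Since $Q(0)=0$, we have $Q\in\h_{>-1}\otimes\V$. So this transformation changes $Q$ by $-T_0\nu\in\h_{j-1}\otimes\V$, plus terms in $\h_{>j-1}\otimes\V$. By induction on $j$ we can arrange that $Q\in\mathfrak s\otimes\V$.

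In \eqref{theta}, the entry $S_{ij}$ has weight $1-\Delta_i-\Delta_j<0$, so $S=0$. Also, $K_0(\partial)$ has no constant term, because $\Delta_i+\Delta_j>1$. Hence the $\theta_i$ form a basis of $E_0/\partial E_0$, where $E_0=\h^*$ is as in Proposition \ref{slice}. This shows that $\dim\mathfrak s=\dim\Ker T=\ell$, as the statement requires.

Write $Q=\sum_ks_kq_k$. In $E_0/\partial E_0$, equation \eqref{theta} becomes
\[
\theta_i=\sum_k\frac{\partial q_k}{\partial u_i}(0)\,b(s_k,\xi).
\]
So the matrix $\big(\frac{\partial q_k}{\partial u_i}(0)\big)$ is invertible. The $q_k$ are homogeneous, so by induction on the weight they freely generate the differential algebra $\V$. In these generators the Hamiltonian operator is $D_qKD_q^*$, and \eqref{inv} gives the stated formula. That formula involves only $(\h,b,T)$ and the arbitrary choice of the $s_i$, which proves uniqueness.

Finally, for $\mathcal W(\fl,f)$ equation \eqref{ds} shows that the tensor in \eqref{green} is $\beta=(\xi|\xi)\in\M\otimes\M$. So its triple is $(\fl,(\cdot|\cdot),\ad f)$.
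\end{proof}

\end{document}
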